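\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\MCY}{\mathfrak{M}_{CY}}

\title[Monodromy of double octics]{A short proof that Calabi-Yau
threefolds from eight planes in $\P^3$ have Zariski dense monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerkmann, Sheng, van Straten and Zuo proved that the Calabi-Yau
threefolds attached to eight planes in $\P^3$ have Zariski dense
monodromy in $Sp(20,\R)$, and that their periods do not come from the
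canonical variation of Hodge structure on a Hermitian symmetric domain.
We give a short proof of both statements. As in the work of Xu, the
monodromy group is generated by transvections. Rescaling the equation
of one plane shows that it contains $-1$, so its Zariski closure is a
product of at most ten symplectic groups. The pigeonhole principle and
the symmetry among the eight planes then leave room for only one factor.
\end{abstract}

\maketitle

\section{Introduction}

Some moduli spaces are identified by their period maps with open
subsets of locally Hermitian symmetric varieties. In weight three a
large monodromy group rules this out. The purpose of this paper is to
determine the Zariski closure of the monodromy group, in a well-known
example, by elementary means.

Let $\mathfrak M$ be a coarse moduli space of polarized manifolds.
Following \cite{GSSZ}, we call a smooth polarized family $f:\sX\to S$
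over a smooth connected variety a \emph{good family} for $\mathfrak M$
if $S\to\mathfrak M$ is dominant and generically finite. The double
cover of $\P^3$ branched along eight planes in general position has a
Calabi-Yau resolution $\widetilde X$ with $b_3=20$. Let $\MCY$ be the
component of the moduli space of polarized Calabi-Yau threefolds that
contains these resolutions. Fix any good family for $\MCY$ and put
$\V=R^3f_*\Q$. We give new proofs of the following results of Gerkmann,
Sheng, van Straten and Zuo \cite[Theorems 1.1 and 1.2, Corollary
1.3]{GSSZ}.

\begin{theorem}\label{thm:factor}
The period map of $\V$ does not factor through that of a locally
homogeneous variation of Hodge structure. In particular, $\V$ does not
factor canonically.
\end{theorem}

The terminology is as follows. Let $D_0=G_0/K_0$ be a Hermitian
symmetric domain. A representation $\rho_0$ of $G_0$ defines a
homogeneous variation on $D_0$, see \cite{Zu}, and hence an equivariant
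period map $D_0\to D$. To factor through it means that the period map
$S\to\Gamma_S\backslash D$ of $\V$, where $\Gamma_S$ is the monodromy
group, factors through $\rho_0^{-1}(\Gamma_S)\backslash D_0$. The word
\emph{canonically} refers to a particular choice of $\rho_0$ that goes
back to Gross \cite{Gr}. The analogous variations for four points in
$\P^1$ and for six lines in $\P^2$ do factor canonically (see \cite{MSY}
for the latter), and Dolgachev asked whether this persists in higher
dimensions. An earlier negative result is in \cite{SYY}.

\begin{theorem}\label{thm:dense}
The image of the monodromy representation $\pi_1(S,s)\to Sp(20,\Q)$ of
$\V$ is Zariski dense in $Sp(20,\R)$.
\end{theorem}

\begin{corollary}\label{cor:MT}
A very general member of $\MCY$ has special Mumford-Tate group
$Sp(20,\Q)$.
\end{corollary}

In \cite{GSSZ}, Theorem \ref{thm:factor} rests on a computer calculation
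in a Jacobian ring, and Theorem \ref{thm:dense} is deduced with the help
of non-abelian Hodge theory and a classification of the possible groups.
Sheng, Xu and Zuo \cite{SXZ} did the calculation by hand and extended
the method to all dimensions $\geq3$. We prove Theorem \ref{thm:dense}
first and deduce Theorem \ref{thm:factor}. The further theorems of
\cite{GSSZ}, such as the maximality of the hyperelliptic locus, are
neither used nor reproved.

Closest to this paper are the Picard-Lefschetz proof of Xu \cite{Xu},
which treats general cyclic covers, and its mod $\ell$ and $\ell$-adic
refinement by Xia and Xu \cite{XX}. The main obstacle in that approach
is irreducibility. The discriminant has $70$ components, one for each
quadruple of planes, so the vanishing cycles are not obviously
conjugate. Xu introduces a larger group and proves that it has the same
invariant subspaces as the monodromy group. Xia and Xu prove that
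ordered and unordered arrangements have the same monodromy mod $\ell$.
For this they compare with the hyperelliptic locus, where $\V$ is an
exterior power, and use the big monodromy theorem for hyperelliptic
curves.

We show that no such comparison is needed. Two observations suffice.
\begin{itemize}
\item[(a)] Multiplying the equation of one plane by $e^{i\theta}$ gives
a loop with monodromy $-1$. Hence the vanishing cycles span.
\item[(b)] A symplectic space of dimension $20$ has at most $10$
orthogonal summands, while $35$ quadruples contain a given plane. So two
of these quadruples have their vanishing cycles in the same summand, and
by symmetry all quadruples do.
\end{itemize}
The group is thus found without Hodge theory, without the hyperelliptic
locus, and without any previously known monodromy group or
classification theorem.

The other ideas in the density proof are not new, although we include
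their proofs. The Kummer cover of \S\ref{sec:threefolds} comes from
\cite{Te} and \cite{GSSZ}. The linear algebra of \S\ref{sec:linear} is a
form of the criterion of Kazhdan-Margulis and Deligne \cite[\S5]{De2},
and the version with several orbits is close to \cite[\S4.2]{Xu}. The
degeneration in Lemma \ref{lem:meridian} is due to Xu, and we use it on
the same parameter space as \cite{XX}. Permutations of the planes and
scalar monodromy also occur in \cite{XX}. Our contribution is that (a)
and the count (b) finish the proof.

\section{The Double Octic and its Kummer Cover}\label{sec:threefolds}

Let $\C^{32}$ be the space of $8$-tuples $A=(\ell_1,\dots,\ell_8)$ of
linear forms on $\C^4$. By a \emph{quadruple} we mean a four-element
subset $I\subset\{1,\dots,8\}$. It defines the irreducible hypersurface
$\Delta_I=\{\det(\ell_i)_{i\in I}=0\}$. The arrangements in general
position are parametrized by
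$$
M=\C^{32}\setminus\bigcup_I\Delta_I .
$$
We do not divide by the rescalings of the forms. Cohomology has rational
coefficients.

\subsection{The double octic}
For $A\in M$ let $\pi:X=X_A\to\P^3$ be the double cover
$$
w^2=\ell_1\ell_2\cdots\ell_8,
$$
and let $\iota$ be the involution $w\mapsto-w$. Blow up the strict
transforms of the $28$ lines $\ell_i=\ell_j=0$ in a fixed order to get
$\widetilde\P^3$. The Calabi-Yau threefold $\widetilde X$ is the
normalized pull-back of $X$ to $\widetilde\P^3$, see \cite{CS}. These
threefolds form a smooth projective family over $M$. The next lemma
lets us work with $X$, which does not depend on any ordering.

\begin{lemma}\label{lem:resolution}
For odd $k$, the involution $\iota$ acts as $-1$ on $H^k(X)$, and the
resolution $\psi:\widetilde X\to X$ induces an isomorphism
$H^k(X)\cong H^k(\widetilde X)$.
\end{lemma}

\begin{proof}
The quotients $X/\iota=\P^3$ and $\widetilde X/\iota=\widetilde\P^3$
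have no odd cohomology, because all the centers are smooth rational
curves. It therefore suffices to show that
$\pi_*\Q\to R(\pi\psi)_*\Q$ is an isomorphism on anti-invariant parts.
This is clear off the branch locus. At a branch point $p$ we check that
$\iota$ acts trivially on both stalks. The fibre $\pi^{-1}(p)$ is a
point, near which $X$ has the form $w^2=x_1\cdots x_r$ with
$1\le r\le3$. The circle action $(x_1,w)\mapsto(\lambda^2x_1,\lambda w)$
fixes this point and preserves the planes through $p$. So it lifts to
the resolution and acts on $(\pi\psi)^{-1}(p)$. For $\lambda=-1$ it
gives $\iota$, which is thus homotopic to the identity on this fibre.
\end{proof}

\subsection{The Kummer cover}\label{sec:kummer}
Embed $\P^3$ in $\P^7$ by $(\ell_1:\dots:\ell_8)$, and let $Y$ be its
preimage under $(y_1:\dots:y_8)\mapsto(y_1^2:\dots:y_8^2)$. This is a
complete intersection of four quadrics. If the forms that vanish at a
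point of $\P^3$ are independent, they give part of a local coordinate
system, and $Y$ is obtained locally by taking square roots of these
coordinates. This description also holds with parameters, so the
threefolds $Y$ form a smooth projective family over $M$.

The group $E=\{\pm1\}^8$ acts on $Y$ by sign changes, with quotient
$\P^3$. Let $\chi:E\to\{\pm1\}$ be the product of the eight signs.

\begin{lemma}\label{lem:kummer}
The space $H^3(X)$ is the eigenspace $H^3(Y)^\chi$. It has dimension
$20$, and the cup product is a symplectic form on it. Moreover
$H^5(X)=0$.
\end{lemma}

\begin{proof}
The homogeneous coordinate ring of $Y$ is free over that of $\P^3$ on
the squarefree monomials in the $y_i$. Of these only $1$ and
$w=y_1\cdots y_8$ are fixed by $\ker\chi$. Hence $X=Y/\ker\chi$ and
$$
H^k(X)=H^k(\P^3)\oplus H^k(Y)^\chi .
$$
Different eigenspaces of $E$ in $H^3(Y)$ are orthogonal, so each is
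non-degenerate. For $k\neq3$ we have $H^k(Y)^\chi=0$ by the Lefschetz
hyperplane theorem and Poincar\'e duality. Let $U\subset\P^3$ be the
complement of the planes. The Euler numbers satisfy
$e(X)=e(\P^3)+e(U)$, and therefore
\[
\dim H^3(X)=-e(U)=-(4-8\cdot3+28\cdot2-56)=20. \qedhere
\]
\end{proof}

Thus all of $H^3(\widetilde X)$ is primitive, and
$H^3(\widetilde X)=H^3(X)=H^3(Y)^\chi$ as local systems on $M$. We fix a
base point $A\in M$, put $V=H^3(X_A)\otimes\C$, and denote the monodromy
group of this local system by $\Gamma\subset Sp(V)$.

\section{Groups Generated by Transvections}\label{sec:linear}

For $v\in V$ put $N_v(x)=\langle x,v\rangle v$. Then $N_v^2=0$, and
$gN_vg^{-1}=N_{gv}$ for $g\in Sp(V)$. The $N_v$ span
$\mathfrak{sp}(V)\cong\mathrm{Sym}^2V$. The maps $1+N_v$ are the
\emph{transvections}; we allow $v=0$. Every $T\in Sp(V)$ with
$\mathrm{rank}(T-1)\le1$ is a transvection, since
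$\ker(T-1)=\mathrm{im}(T-1)^\perp$.

\begin{lemma}\label{lem:linear}
Let $G$ be the Zariski closure of a subgroup of $Sp(V)$ that is
generated by transvections and contains $-1$. Then the cone
$$
C=\{v\in V\mid N_v\in\mathrm{Lie}\,G\}
$$
contains every $v$ with $1+N_v\in G$, and there is an orthogonal
decomposition $V=W_1\oplus\dots\oplus W_k$ into non-zero symplectic
subspaces such that $C=W_1\cup\dots\cup W_k$.
\end{lemma}

\begin{proof}
The cone $C$ is closed and $G$-stable. If $G$ contains $1+N_v$, it
contains $1+tN_v$ for all integers $t$, hence for all $t\in\C$, so
$v\in C$. A vector orthogonal to $C$ is therefore fixed by all the
generators, hence by $-1$. It follows that $C$ spans $V$.

Let $W$ be a maximal linear subspace of $C$, and suppose that $v\in C$
is not orthogonal to $W$. The vectors
$$
\exp(tN_v)u=u+t\langle u,v\rangle v\qquad(u\in W,\ t\in\C)
$$
lie in $C$ and are dense in $W+\C v$. By maximality $v\in W$. This
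shows that $C\subset W\cup W^\perp$, so every other maximal subspace of
$C$ lies in $W^\perp$. The maximal subspaces are thus pairwise
orthogonal. They cover $C$, so they span $V$. Consequently each of them
is non-degenerate and their sum is direct.
\end{proof}

\section{Three Properties of the Monodromy}\label{sec:monodromy}

A \emph{meridian} of $\Delta_I$ is the boundary of a small disc that
meets $\Delta_I$ transversally at one point and misses the other
$\Delta_J$, joined to the base point by a path in $M$. The meridians
generate $\pi_1(M,A)$, because $\C^{32}$ is simply connected. Those of a
given $\Delta_I$ are conjugate, because $\Delta_I$ is irreducible. Their
monodromies therefore form a conjugacy class $K_I$ of $\Gamma$, and the
classes $K_I$ generate $\Gamma$.

\subsection{Four planes through a point}
We use the classical Picard-Lefschetz formula (see \cite[Chapter
3]{Vo}). Consider a proper holomorphic map from a smooth fourfold to a
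disc whose critical points are non-degenerate and lie over $0$. Then the
monodromy on $H^3$ of a nearby fibre is
$x\mapsto x\pm\sum_j\langle x,\delta_j\rangle\delta_j$, where $\delta_j$
is the vanishing cycle of the $j$-th critical point, defined up to sign.

\begin{lemma}\label{lem:meridian}
The elements of $K_I$ are transvections.
\end{lemma}

\begin{proof}
To fix notation let $I=\{1,2,3,4\}$. Take a point of $\Delta_I$ that
lies on no other $\Delta_J$. There
$\ell_4=a_1\ell_1+a_2\ell_2+a_3\ell_3$ with all $a_i\neq0$, and
$\ell_5,\dots,\ell_8$ do not vanish at the common point $p$ of the first
four planes. Replacing $\ell_4$ by $\ell_4+t\ell_5$ gives a disc
transversal to $\Delta_I$.

By \S\ref{sec:kummer}, the family $Y_t$ is smooth over this disc except
at the points of $Y_0$ above $p$. Near such a point we put $y_5=1$ and
eliminate the non-zero coordinates $y_6,y_7,y_8$ by the implicit
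function theorem. The remaining equation is
$$
t=y_4^2-a_1y_1^2-a_2y_2^2-a_3y_3^2 .
$$
So the Picard-Lefschetz formula applies. The critical points form a
single $E$-orbit. Hence $E$ permutes the $\delta_j$ transitively up to
sign, and their projections to $H^3(Y_t)^\chi$ agree up to sign. The
monodromy $T$ commutes with $E$, so $T-1$ has rank at most one on this
eigenspace.
\end{proof}

\subsection{Rescaling a form}

\begin{lemma}\label{lem:minus}
The group $\Gamma$ contains $-1$.
\end{lemma}

\begin{proof}
Along the loop $(\ell_1,\dots,\ell_7,e^{i\theta}\ell_8)$,
$0\le\theta\le2\pi$, the double octics are identified with $X_A$ by
$w\mapsto e^{i\theta/2}w$. At $\theta=2\pi$ this map is $\iota$, which
acts as $-1$ on $V$.
\end{proof}

\subsection{Renumbering the planes}

\begin{lemma}\label{lem:symmetry}
For every permutation $\sigma\in\mathfrak S_8$ there is an element
$g_\sigma\in Sp(V)$ that normalizes $\Gamma$ and satisfies
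$g_\sigma K_Ig_\sigma^{-1}=K_{\sigma I}$ for all $I$.
\end{lemma}

\begin{proof}
Let $\sigma$ act on $\C^{32}$ by permuting the forms, so that
$\sigma\Delta_I=\Delta_{\sigma I}$. This does not change the equation of
$X$. Hence $X_{\sigma A}=X_A$, and a loop $\gamma$ at $A$ has the same
monodromy on $V$ as the loop $\sigma\gamma$ at $\sigma A$. Now let
$g_\sigma$ be the parallel transport along a path in $M$ from
$\sigma A$ to $A$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proposition}\label{prop:main}
The group $\Gamma$ is Zariski dense in $Sp(V)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:meridian} and \ref{lem:minus}, Lemma
\ref{lem:linear} applies to the Zariski closure $G$ of $\Gamma$. It
gives $C=W_1\cup\dots\cup W_k$ with $k\le10$. It suffices to prove
$k=1$, for then $\mathrm{Lie}\,G$ contains every $N_v$.

No class $K_I$ is trivial, since otherwise all would be by Lemma
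\ref{lem:symmetry}, whereas $-1\in\Gamma$. A transvection $1+N_v$ with
$v\in W_j$ preserves $W_j$ and is the identity on the other summands.
So $\Gamma$ preserves each summand, and all elements of the conjugacy
class $K_I$ act non-trivially on one and the same summand $W(I)$. Every
summand is some $W(I)$, again because $-1\in\Gamma$.

Write $I\sim J$ if $W(I)=W(J)$. This equivalence relation has exactly
$k$ classes. The element $g_\sigma$ normalizes $G$, so it preserves $C$
and permutes the $W_j$, and $g_\sigma W(I)=W(\sigma I)$. Hence the
relation is $\mathfrak S_8$-invariant.

There are $35>k$ quadruples that contain the index $8$. So two distinct
ones among them satisfy $I\sim J$. Choose $i\in I\setminus J$, and let
$\tau$ be the transposition of $i$ and $8$. It fixes $I$, so
$$
\tau J\sim\tau I=I\sim J .
$$
The quadruples $J$ and $\tau J$ have exactly three elements in common.
As $\mathfrak S_8$ is transitive on such pairs, any two quadruples with
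three common elements are equivalent. One can pass from any quadruple to
any other by changing one element at a time. Therefore $k=1$.
\end{proof}

\begin{remark}
The same argument applies to the singular double covers of $\P^n$
branched along $m$ hyperplanes, for odd $n$ and even $m\ge n+3$. There
$\dim V=\binom{m-2}{n}$, which is less than the number $\binom{m-1}{n}$
of $(n+1)$-element subsets that contain a given index. This is the
symplectic case of \cite[Theorem 1.1]{Xu}.
\end{remark}

The statements of the introduction now follow by standard arguments.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The space $\MCY$ is constructed as the quotient of a locally closed
subscheme $H$ of a Hilbert scheme by the connected group $P$ of
projective coordinate changes \cite{Vi}. The scheme $H$ is connected. It
is smooth, because Calabi-Yau threefolds have unobstructed deformations
(Bogomolov-Tian-Todorov, see \cite{Ti}) and $H^2(\mathcal O)=0$. Given a
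polarized family of members of $\MCY$ over a connected base $B$, its
pull-back to the principal $P$-bundle $B'\to B$ of projective frames is
induced from the universal family by an equivariant map $B'\to H$. As
$P$ is connected, the monodromy groups over $B$ and $B'$ agree.

Taking $B=M$, we see that the monodromy group $\Gamma_H$ over $H$
contains $\Gamma$. So it is Zariski dense by Proposition
\ref{prop:main}. Now take $B=S$. The map $S'\to H$ is dominant because
the family is good. For a dominant morphism of smooth connected complex
varieties, the image of the fundamental group has finite index
\cite[Lemme 4.4.17]{De1}. Thus $\Gamma_S$ has finite index in
$\Gamma_H$. Since the symplectic group is connected, $\Gamma_S$ is
Zariski dense in $Sp(20,\C)$, and hence in $Sp(20,\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
We regard all period maps as maps to a flag variety of $V$, and call a
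submanifold \emph{horizontal} if its tangent vectors satisfy Griffiths
transversality. Let $\phi$ be the period map of $\V$ on the universal
cover $\widetilde S$. Its image lies in the compact dual $\check D$,
which is a closed $Sp(V)$-orbit. The Zariski closure of
$\phi(\widetilde S)$ is $\Gamma_S$-stable, so it equals $\check D$ by
Theorem \ref{thm:dense}. The variety $\check D$ is not horizontal: if
$v$ spans $H^{0,3}$, then $N_v\in\mathfrak{sp}(V)$ maps $H^{3,0}$ onto
$H^{0,3}$.

The period map of a homogeneous variation on $D_0$ extends equivariantly
to the compact dual of $D_0$. The image of the extension is a closed
orbit $Z$. It is horizontal along the image of $D_0$, hence everywhere.
If $\V$ factored through this variation, the countably many closed
analytic sets $\phi^{-1}(\gamma Z)$, $\gamma\in\Gamma_S$, would cover the
connected manifold $\widetilde S$. By Baire's theorem one of them would
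be all of $\widetilde S$. Then $\check D\subset\gamma Z$ would be
horizontal, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MT}]
For a polarized integral variation of Hodge structure over a smooth
variety, the identity component of the Zariski closure of the monodromy
group lies in the derived Mumford-Tate group of a very general fibre
\cite[Theorem 1]{An}. The latter lies in the special Mumford-Tate group,
which in our case is a subgroup of $Sp(20,\Q)$. Theorem
\ref{thm:dense} forces equality.
\end{proof}

\end{document}
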